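\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[lmargin=2.5cm,rmargin=2.5cm,tmargin=3.5cm,bmargin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Fb}{\mathbf{F}}
\newcommand{\Ph}{\mathcal{P}_h}
\newcommand{\Qh}{\mathcal{Q}_h}
\newcommand{\Pt}{\mathscr{P}_\theta}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\bx}{\mathfrak{b}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}

\title[The energy of 3D surface states]{A short proof of the formula for the energy of surface states of 3D magnetic Schr\"odinger operators}
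\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nasrallah's semi-classical formula for the sum of
the low eigenvalues of the magnetic Neumann operator in a three-dimensional
domain with compact smooth boundary. The sum is the integral of a density.
This density is concentrated at distance of order $\sqrt h$ from the boundary,
and after a dilatation it converges pointwise to the density of a half-space
model. The formula follows by dominated convergence. The same argument gives
the trace of any continuous function of the low spectrum, and the number of
eigenvalues.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Introduction}

A Neumann boundary can bind a charged particle at energies below the lowest
Landau level. The corresponding surface states are responsible for surface
superconductivity (see \cite{FH}), and one would like to know their number
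and their total energy in the semi-classical limit. In three dimensions,
Nasrallah \cite{N} expressed both quantities as boundary integrals involving
the strength of the magnetic field and its angle with the boundary.

The purpose of this paper is to prove her formula by a much shorter route.
We do not cut the domain into boxes and compare quadratic forms. We look at
the density of the surface states at one point at a time, and find its limit
by a weak compactness argument. The angle of the field is then a fixed
parameter, so that no information on the model operators has to be uniform
in this angle.

\subsection{Earlier results}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary (interior
case) or the complement of the closure of such a domain (exterior case). Let
$\Ab\in C^\infty(\overline\Omega;\R^3)$, $\Bb=\curl\Ab$, and suppose that
\[
 b:=\inf_{\overline\Omega}|\Bb|>0 .
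\]
For $h>0$, the Neumann operator $\Ph=(-ih\nabla+\Ab)^2$ is the self-adjoint
operator in $L^2(\Omega)$ with quadratic form
\[
 \Qh(u)=\|(-ih\nabla+\Ab)u\|^2,\qquad
 \mathcal D(\Qh)=\{u\in L^2(\Omega):(-ih\nabla+\Ab)u\in L^2(\Omega)\}.
\]
Its eigenvalues below the essential spectrum, repeated according to
multiplicity, are denoted by $e_j(h)$.

The starting point of \cite{N} is the Helffer--Mohamed lower bound for $\Qh$
on $C_0^\infty(\Omega)$; see \cite{HM} and \cite[(1.4)]{N}. We need only the
following weaker statement, which says that the bulk carries no energy
below $bh$:
\begin{equation}\label{H}\tag{H}
 \liminf_{h\to0_+}\ \inf\big\{h^{-1}\Qh(u):u\in C_0^\infty(\Omega),\ \|u\|=1\big\}\ \ge\ b .
\end{equation}
It always holds in the interior case, and it holds in the exterior case if,
for instance, $\curl(\Bb/|\Bb|)$ is bounded. A proof is included in
Appendix~\ref{app}.

In two dimensions, the number of edge states was computed by Frank \cite{Fr}
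and their energy by Fournais and Kachmar \cite{FK}. Robin conditions are
treated in \cite{KN,FLRV}. To our knowledge, the only earlier proof of the
three-dimensional formula is that of \cite{N}. It constructs the surface
energy as a large area limit for half-cylinders, with the help of the
Cwikel--Lieb--Rozenblum and Lieb--Thirring inequalities. It then proves that
this limit is continuous in the angle, and identifies it. The passage to
$\Omega$ uses partitions of unity on several scales, an approximation of
$\Qh$ in boundary coordinates, Agmon estimates and trial density matrices.
None of these steps is needed below.

The closest precedent for our method is in complex geometry. In his proofs of
the holomorphic Morse inequalities \cite{B1,B2}, Berman describes the Bergman
function by an extremal property, rescales around a point, applies elliptic
estimates and integrates the resulting pointwise bound; \cite{B2} includes a
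boundary layer. See also Chiang \cite{Ch} for spectral kernels. We borrow
this scheme. Blow-up at boundary points was used for the lowest eigenvalue of
$\Ph$ by Lu and Pan \cite{LP}, and our argument for the convergence of
resolvents is the usual one in the theory of Mosco convergence \cite{Mo}. The
diagonalization of the half-space model is classical and also appears in
\cite[Section~6]{N}. The contribution of this paper is to combine these ideas
with Lemma~\ref{lem:layer}, whose error is a small \emph{fraction} of the
trace. Because of this, we need neither an a priori bound on the number of
eigenvalues nor elliptic estimates up to the boundary.

\subsection{Main results}

We keep the notation of \cite{N}.
\begin{itemize}
\item $(x)_-=\max(-x,0)$, $\R_+=(0,\infty)$ and $\R^d_+=\R^{d-1}\times\R_+$.
\item On $\partial\Omega$, $\sigma$ is the surface measure, $\nu$ is the
interior unit normal, and the angle $\theta(x)\in[0,\pi/2]$ is given by
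$\sin\theta(x)=|\Bb(x)\cdot\nu(x)|/|\Bb(x)|$.
\item $\mu_1(\xi)<\mu_2(\xi)<\cdots$ are the eigenvalues of the Neumann
realization of $-\partial_t^2+(t-\xi)^2$ in $L^2(\R_+)$. One has
$\mu_2\ge1$, $\mu_1(\xi)\ge1$ for $\xi\le0$, and $\mu_1(\xi)\to1$ as
$\xi\to+\infty$ \cite[Chapter~3]{FH}.
\item For $\theta\in(0,\pi/2]$, $\mathcal L(\theta)$ is the Neumann
realization of $-\partial_s^2-\partial_t^2+(t\cos\theta-s\sin\theta)^2$ in
$L^2(\R^2_+)$. It has no essential spectrum below $1$ \cite[Chapter~6]{FH}.
Its eigenvalues below $1$, with multiplicity, are denoted by $\zeta_j(\theta)$.
\end{itemize}
The facts just quoted are all that we use about these two families of
operators. The result to be proved is \cite[Theorem~1.2]{N}.

\begin{thm}[Nasrallah]\label{thm:main}
Let $\Omega$ be an interior domain, or an exterior domain for which \eqref{H}
holds, and let $\Lambda\in[0,b)$. Then
\begin{equation}\label{eq:main}
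 \lim_{h\to0_+}\Tr(\Ph-\Lambda h)_-
 =\int_{\partial\Omega}|\Bb(x)|^2\,E\big(\theta(x),\Lambda|\Bb(x)|^{-1}\big)\,d\sigma(x),
\end{equation}
where, for $\lambda\in[0,1)$,
\[
 E(\theta,\lambda)=
 \begin{cases}
 \displaystyle\frac1{3\pi^2}\int_0^\infty(\mu_1(\xi)-\lambda)_-^{3/2}\,d\xi&\text{if }\theta=0,\\[3mm]
 \displaystyle\frac{\sin\theta}{2\pi}\sum_j(\zeta_j(\theta)-\lambda)_-&\text{if }\theta\in(0,\pi/2].
 \end{cases}
\]
\end{thm}

\begin{rem}
Condition \eqref{H} is not displayed in the statement of
\cite[Theorem~1.2]{N}, but the proof there relies on the stronger bound
\cite[(1.4)]{N}, for exterior as well as interior domains. So no case covered
by that proof is lost. The condition cannot simply be omitted:
Appendix~\ref{app} gives an exterior example with $|\Bb|\equiv1$ in which the
trace in \eqref{eq:main} is infinite.
\end{rem}

It costs nothing to prove a more general formula. Define a locally finite
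measure $m_\theta$ on $[0,1)$ by
\begin{equation}\label{eq:m}
 \int f\,dm_\theta=
 \begin{cases}
 \displaystyle\frac1{4\pi^2}\int_0^\infty\!\!\int_\R f(\mu_1(\xi)+\tau^2)\,d\tau\,d\xi&\text{if }\theta=0,\\[3mm]
 \displaystyle\frac{\sin\theta}{2\pi}\sum_jf(\zeta_j(\theta))&\text{if }\theta\in(0,\pi/2].
 \end{cases}
\end{equation}
For $c>0$, let $\mathcal C_c$ be the set of continuous functions
$f:[0,\infty)\to[0,\infty)$ whose support is a compact subset of $[0,c)$.

\begin{thm}\label{thm:f}
Let $\Omega$ be as in Theorem~\ref{thm:main}. For every $f\in\mathcal C_b$,
\begin{equation}\label{eq:f}
 \lim_{h\to0_+}h\Tr f(\Ph/h)
 =\int_{\partial\Omega}|\Bb(x)|\int f\big(|\Bb(x)|\lambda\big)\,dm_{\theta(x)}(\lambda)\,d\sigma(x)<\infty .
\end{equation}
\end{thm}

Theorem~\ref{thm:main} is the case $f(e)=(e-\Lambda)_-$. Indeed, for this
choice $h\Tr f(\Ph/h)=\Tr(\Ph-\Lambda h)_-$ and
$f(|\Bb|\lambda)=|\Bb|(\lambda-\Lambda/|\Bb|)_-$, while
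$\int(\lambda'-\lambda)_-\,dm_\theta(\lambda')=E(\theta,\lambda)$ because
$\int_\R(c+\tau^2)_-\,d\tau=\frac43(c)_-^{3/2}$. We also recover the
counting formula of \cite{N}.

\begin{cor}\label{cor}
In the setting of Theorem~\ref{thm:main}, suppose that the set of
$x\in\partial\Omega$ with $0<\theta(x)<\pi/2$ and
$\Lambda/|\Bb(x)|\in\Spec\mathcal L(\theta(x))$ has surface measure zero. Then
\[
 \lim_{h\to0_+}h\,\#\{j:e_j(h)\le\Lambda h\}
 =\int_{\partial\Omega}|\Bb(x)|\,m_{\theta(x)}\big([0,\Lambda/|\Bb(x)|]\big)\,d\sigma(x).
\]
\end{cor}

\subsection{Perspectives}

Like \cite[Theorem~1.2]{N}, Theorem~\ref{thm:main} has no remainder estimate,
and our compactness argument does not provide one. The endpoint $\Lambda=b$,
raised as a question in \cite{N}, is not treated here: the gap $b-\Lambda$ is
used in Lemma~\ref{lem:layer}.

\subsection{Organization of the paper}

Section~\ref{sec:layer} confines each eigenfunction to a layer.
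Section~\ref{sec:density} defines the local density. In
Section~\ref{sec:model} we compute this density for the half-space and show
that it is stable under approximation of the half-space.
Section~\ref{sec:proof} contains the proofs of Theorem~\ref{thm:f} and
Corollary~\ref{cor}. The appendix is about condition \eqref{H}.

\section{Localization near the boundary}\label{sec:layer}

Let $d=\dist(\cdot,\partial\Omega)$. For $t_0$ small, $(x,t)\mapsto x+t\nu(x)$
is a diffeomorphism from $\partial\Omega\times(0,t_0)$ onto
$\{d<t_0\}\cap\Omega$. In these coordinates $d=t$, and the volume element is
$(1+O(t))\,dt\,d\sigma(x)$. For $\delta\in(0,1)$, put
\[
 S_{h,\delta}=\big\{x\in\Omega:\ \delta\sqrt h<d(x)<\delta^{-1}\sqrt h\big\}.
\]

\begin{lem}\label{lem:layer}
Let $\Lambda\in[0,b)$. There are $C,h_0>0$ such that, for $h<h_0$, the
spectrum of $\Ph$ in $[0,\Lambda h]$ consists of finitely many eigenvalues of
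finite multiplicity, and each corresponding normalized eigenfunction $u$
satisfies
\begin{equation}\label{eq:layer}
 \int_{S_{h,\delta}}|u|^2\ge1-C\delta\qquad\text{for all }\delta\in(0,1).
\end{equation}
\end{lem}

\begin{proof}
Fix $\beta\in(\Lambda,b)$. By \eqref{H}, for small $h$ we have
$\Qh(v)\ge\beta h\|v\|^2$ on $C_0^\infty(\Omega)$. By truncation and
mollification, this extends to all $v\in\mathcal D(\Qh)$ vanishing near
$\partial\Omega$. Let $\chi=\chi_0(\delta d/\sqrt h)$, where $\chi_0=0$ on
$[0,\frac12]$, $\chi_0=1$ on $[1,\infty)$, and $\chi_0$ is affine in between.
For $u\in\mathcal D(\Ph)$, the IMS identity gives
\begin{equation}\label{eq:ims}
 \beta h\|\chi u\|^2\le\Qh(\chi u)
 =\operatorname{Re}\langle\Ph u,\chi^2u\rangle+h^2\|u\nabla\chi\|^2 .
\end{equation}

Discreteness follows by Persson's argument \cite{Pe}. A singular Weyl
sequence $(u_n)$ at an energy $e$ tends to $0$ in $L^2$ on bounded subsets of
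$\Omega$, by Rellich's theorem. Hence $\|\chi u_n\|\to1$ and
$\|u_n\nabla\chi\|\to0$, and \eqref{eq:ims} gives $e\ge\beta h$.

Now let $u$ be a normalized eigenfunction with eigenvalue at most
$\Lambda h$. Since $|\nabla\chi|\le2\delta/\sqrt h$, \eqref{eq:ims} yields
\[
 \int_{\{d\ge\sqrt h/\delta\}}|u|^2\le\|\chi u\|^2\le\frac{4\delta^2}{\beta-\Lambda}.
\]
Next put $w=(-ih\nabla+\Ab)u$, so that $\|w\|^2\le\Lambda h$ and
$\nabla|u|^2=-2h^{-1}\operatorname{Im}(\bar uw)$. A function on an interval is
bounded by its mean plus its total variation. Thus, for $x\in\partial\Omega$
and $0<t<\sqrt h$,
\[
 |u(x+t\nu(x))|^2\le\int_0^{\sqrt h}\big(h^{-1/2}|u|^2+2h^{-1}|u||w|\big)(x+t'\nu(x))\,dt'.
\]
Integrate over $x\in\partial\Omega$ and $0<t<\delta\sqrt h$. For small $h$ the
Jacobian lies between $\frac12$ and $2$, so the Cauchy--Schwarz inequality gives
\[
 \int_{\{d\le\delta\sqrt h\}}|u|^2\le4\delta\big(1+2\sqrt\Lambda\big).
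\]
The two estimates imply \eqref{eq:layer}.
\end{proof}

\section{The local density}\label{sec:density}

For an open set $\omega\subset\R^3$ and $a\in C^\infty(\R^3;\R^3)$, write
$D_a=-i\nabla+a$. Let $K=K(\omega,a)$ be the Neumann operator $D_a^2$, that
is, the operator of the form $\|D_av\|^2$ on
$\{v\in L^2(\omega):D_av\in L^2(\omega)\}$. We denote by $\ball(y,R)$ the ball
of center $y$ and radius $R$, and set
$\eta_{y,\varepsilon}=|\ball(y,\varepsilon)|^{-1}\mathbf 1_{\ball(y,\varepsilon)}$.

For $f\in\mathcal C_1$, the functions in the range of $\sqrt f(K)$ are
continuous in $\omega$, as the next proof shows. We define the \emph{local
density} by
\[
 \rho[K,f](y)=\sup_{\|\phi\|\le1}\big|\big(\sqrt f(K)\phi\big)(y)\big|^2,\qquad y\in\omega .
\]
If the spectrum of $K$ in the support of $f$ consists of finitely many
eigenvalues $\lambda_j$, with orthonormal eigenfunctions $v_j$, then
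\begin{equation}\label{eq:rho-sum}
 \rho[K,f]=\sum_jf(\lambda_j)|v_j|^2 .
\end{equation}

\begin{lem}\label{lem:density}
The function $\rho[K,f]$ is continuous in $\omega$. If
$\ball(y,2R)\subset\omega$ and $|a|+|\dv a|\le M$ on this ball, then
$\rho[K,f](y)\le C^2$ and
\begin{equation}\label{eq:moll}
 \Big|\rho[K,f](y)^{1/2}-\big\langle f(K)\eta_{y,\varepsilon},\eta_{y,\varepsilon}\big\rangle^{1/2}\Big|
 \le C\varepsilon^{1/2}\qquad(0<\varepsilon<R),
\end{equation}
with a constant $C$ depending only on $R$, $M$ and $\sup f$.
\end{lem}

\begin{proof}
Let $v=\sqrt f(K)\phi$ with $\|\phi\|\le1$. Since $f$ is supported in $[0,1)$,
the norms $\|v\|$, $\|Kv\|$ and $\|D_av\|=\langle Kv,v\rangle^{1/2}$ are at
most $(\sup f)^{1/2}$. The identity
\[
 -\Delta v=Kv-2a\cdot D_av+(|a|^2+i\dv a)v
\]
therefore bounds $\Delta v$ in $L^2(\ball(y,2R))$. The interior $H^2$ estimate
for the Laplacian and the embedding $H^2\subset C^{0,1/2}$ in dimension three
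\cite[\S6.3.1 and \S5.6.3]{Ev} give
\[
 \|v\|_{C^{0,1/2}(\ball(y,R))}\le C\big(\|v\|_{L^2(\ball(y,2R))}+\|\Delta v\|_{L^2(\ball(y,2R))}\big)\le C'.
\]
Taking the supremum over $\phi$, we see that $\rho[K,f]^{1/2}$ is bounded and
H\"older continuous on $\ball(y,R)$. Moreover
$|v(y)-\langle v,\eta_{y,\varepsilon}\rangle|\le C'\varepsilon^{1/2}$, and
the supremum of $|\langle v,\eta_{y,\varepsilon}\rangle|$ over $\phi$ is
$\|\sqrt f(K)\eta_{y,\varepsilon}\|$. This proves \eqref{eq:moll}.
\end{proof}

\section{Model operator in the half-space}\label{sec:model}

Write $y=(r,s,t)$. For $\theta\in[0,\pi/2]$, let
\[
 \Fb_\theta(y)=(t\cos\theta-s\sin\theta,0,0),\qquad \Pt=K(\R^3_+,\Fb_\theta).
\]
We have $\curl\Fb_\theta=(0,\cos\theta,\sin\theta)$ and $\dv\Fb_\theta=0$.

\subsection{Explicit formula for the density}

\begin{lem}\label{lem:model}
For all $\theta\in[0,\pi/2]$ and $f\in\mathcal C_1$,
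\[
 \int_0^\infty\rho[\Pt,f](0,0,t)\,dt=\int f\,dm_\theta .
\]
\end{lem}

\begin{proof}
If $\theta>0$, the Fourier transform in $r$ decomposes $\Pt$ into the
translates of $\mathcal L(\theta)$ by $\xi/\sin\theta$ in the variable $s$,
where $\xi\in\R$. If $\theta=0$, the Fourier transform in $(r,s)$ decomposes
it into the operators $-\partial_t^2+(t-\xi)^2+\tau^2$. So the part of $\Pt$
below $1$ is described by the following generalized eigenfunctions
$\psi_\alpha$, with energies $\lambda_\alpha$:
\begin{align*}
 \theta>0:&& \psi_\alpha&=\frac{e^{i\xi r}}{\sqrt{2\pi}}\,u_{\theta,j}\Big(s-\frac\xi{\sin\theta},t\Big),
 &\lambda_\alpha&=\zeta_j(\theta), &\alpha&=(j,\xi),\ \ \xi\in\R;\\
 \theta=0:&& \psi_\alpha&=\frac{e^{i(\tau s-\xi r)}}{2\pi}\,u_1(t;\xi),
 &\lambda_\alpha&=\mu_1(\xi)+\tau^2, &\alpha&=(\xi,\tau)\in\R_+\times\R.
\end{align*}
Here the $u_{\theta,j}$ are orthonormal eigenfunctions of $\mathcal L(\theta)$,
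and $u_1(\cdot;\xi)$ is the positive normalized eigenfunction for
$\mu_1(\xi)$. Let $d\alpha$ be counting measure in $j$ and Lebesgue measure in
$\xi$ and $\tau$. By Plancherel's theorem, for compactly supported
$\eta\in L^2(\R^3_+)$,
\begin{equation}\label{eq:planch}
 \langle f(\Pt)\eta,\eta\rangle=\int f(\lambda_\alpha)\,|\langle\psi_\alpha,\eta\rangle|^2\,d\alpha .
\end{equation}

Let $G(y)$ be the function $\alpha\mapsto\sqrt{f(\lambda_\alpha)}\,\psi_\alpha(y)$.
Its squared norm in $L^2(d\alpha)$ depends only on $t$; it equals
\[
 k(t)=\frac{\sin\theta}{2\pi}\sum_jf(\zeta_j(\theta))\int_\R|u_{\theta,j}(s,t)|^2ds
 \quad\text{or}\quad
 k(t)=\frac1{4\pi^2}\int_0^\infty\!\!\int_\R f(\mu_1(\xi)+\tau^2)\,u_1(t;\xi)^2\,d\tau\,d\xi,
\]
according as $\theta>0$ or $\theta=0$. In both cases
$\int_0^\infty k\,dt=\int f\,dm_\theta<\infty$. In particular, $G$ is a
locally integrable function of $y$ with values in $L^2(d\alpha)$.

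For $\eta=\eta_{y,\varepsilon}$, the right side of \eqref{eq:planch} is the
squared norm of the mean of $G$ over $\ball(y,\varepsilon)$. Let
$\varepsilon\to0$. By \eqref{eq:moll} and Lebesgue's differentiation theorem
for vector-valued functions, $\rho[\Pt,f](r,s,t)=k(t)$ almost everywhere. As
$\rho[\Pt,f]$ is continuous, for almost every $t$ this equality holds for all
$(r,s)$, in particular for $(r,s)=(0,0)$.
\end{proof}

\subsection{Convergence to the model}

\begin{lem}\label{lem:conv}
Let $K_h=K(\omega_h,a_h)$, and suppose that, as $h\to0_+$,
\begin{enumerate}
\item[(i)] every compact subset of $\{t>0\}$ is eventually contained in
$\omega_h$, and every compact subset of $\{t<0\}$ is eventually disjoint from
$\omega_h$;
\item[(ii)] $a_h\to\Fb_\theta$ and $\dv a_h\to0$ locally uniformly in $\R^3$.
\end{enumerate}
Then $\rho[K_h,f](y)\to\rho[\Pt,f](y)$ for all $y\in\R^3_+$ and $f\in\mathcal C_1$.
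\end{lem}

\begin{proof}
The constant in \eqref{eq:moll} can be chosen to work for $\Pt$ and for all
$K_h$ with $h$ small. It is therefore enough to prove, for a fixed
$\eta\in L^2$ with compact support in $\R^3_+$, that
\begin{equation}\label{eq:weak}
 \langle f(K_h)\eta,\eta\rangle\to\langle f(\Pt)\eta,\eta\rangle .
\end{equation}
The functions $\lambda\mapsto(\lambda+\gamma)^{-1}$, $\gamma>0$, span a
uniformly dense subspace of the continuous functions on $[0,\infty)$ that tend
to $0$ at infinity. (By partial fractions their closed span is an algebra, so
the Stone--Weierstrass theorem applies.) Hence it suffices to prove
\eqref{eq:weak} with $f$ replaced by one of them.

Let $v_h=(K_h+\gamma)^{-1}\eta$ and $w_h=D_{a_h}v_h$, both extended by zero
outside $\omega_h$. They are bounded in $L^2(\R^3)$, since
$\|w_h\|^2+\gamma\|v_h\|^2=\langle\eta,v_h\rangle$, and they satisfy
\[
 \langle w_h,D_{a_h}\varphi\rangle+\gamma\langle v_h,\varphi\rangle=\langle\eta,\varphi\rangle
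 \qquad\text{for all }\varphi\in C_0^\infty(\R^3).
\]
Let $(v,w)$ be the weak limit of $(v_h,w_h)$ along a sequence $h\to0_+$. By (i)
and (ii), $v$ and $w$ vanish in $\{t<0\}$, and $w=D_{\Fb_\theta}v$ in $\R^3_+$
in the sense of distributions. Thus $v$ is in the form domain of $\Pt$.
Passing to the limit in the last display gives
\[
 \langle D_{\Fb_\theta}v,D_{\Fb_\theta}\varphi\rangle_{L^2(\R^3_+)}
 +\gamma\langle v,\varphi\rangle_{L^2(\R^3_+)}=\langle\eta,\varphi\rangle .
\]
The restrictions of these $\varphi$ to $\R^3_+$ are dense in the form domain
of $\Pt$: truncate at infinity, then use their density in $H^1(\R^3_+)$. Hence
$v=(\Pt+\gamma)^{-1}\eta$. The weak limit does not depend on the sequence, so
$\langle v_h,\eta\rangle\to\langle(\Pt+\gamma)^{-1}\eta,\eta\rangle$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:f}}\label{sec:proof}

Let $f\in\mathcal C_b$ be supported in $[0,\Lambda]$, with $\Lambda<b$. For
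$h<h_0$, let $u_j$ be orthonormal eigenfunctions of $\Ph$ for the finitely
many eigenvalues $e_j(h)\le\Lambda h$. Put
\[
 \rho_h=\sum_jf\big(e_j(h)/h\big)|u_j|^2,\qquad
 T_h=h\Tr f(\Ph/h)=h\int_\Omega\rho_h .
\]
Multiplying \eqref{eq:layer} by $hf(e_j(h)/h)$ and summing over $j$, we obtain
\begin{equation}\label{eq:sandwich}
 (1-C\delta)\,T_h\le h\int_{S_{h,\delta}}\rho_h\le T_h .
\end{equation}

\subsection{Dilatation}

Extend $\Ab$ smoothly to $\R^3$. Fix $x\in\partial\Omega$, and write
$\bx=|\Bb(x)|$, $\theta=\theta(x)$, $\ell=\sqrt{h/\bx}$ and
$f_x(\lambda)=f(\bx\lambda)$. Note that $f_x\in\mathcal C_1$, since $\bx\ge b$.

Changing $\Ab$ to $-\Ab$ conjugates the eigenfunctions and leaves $\rho_h$
unchanged, so we may assume that $\Bb(x)\cdot\nu(x)\ge0$. Choose positively
oriented Cartesian coordinates $z$, centered at $x$, in which $\nu(x)=(0,0,1)$
and $\Bb(x)=\bx\,(0,\cos\theta,\sin\theta)$. The first order Taylor polynomial
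of $\Ab$ at $x$ has the same curl as $\bx\Fb_\theta$. It is therefore equal to
$\bx\Fb_\theta+\nabla p$ for a real polynomial $p$ of degree at most two. The
unitary map $u\mapsto\ell^{3/2}e^{ip(\ell y)/h}u(\ell y)$ transforms
$\Ph/(h\bx)$ into $K_h=K(\omega_h,a_h)$, where
\[
 \omega_h=\ell^{-1}\Omega,\qquad a_h(y)=\frac\ell h(\Ab-\nabla p)(\ell y).
\]
By Taylor's formula,
\begin{equation}\label{eq:taylor}
 a_h=\Fb_\theta+O(\sqrt h),\qquad \dv a_h=O(\sqrt h)
\end{equation}
on every bounded set, uniformly in $x\in\partial\Omega$. By \eqref{eq:rho-sum},
\begin{equation}\label{eq:scale}
 h^{3/2}\rho_h\big(x+\sqrt h\,t\,\nu(x)\big)=\bx^{3/2}\rho[K_h,f_x]\big(0,0,\sqrt\bx\,t\big).
\end{equation}
Since $\partial\Omega$ is tangent to $\{z_3=0\}$ at the origin, the sets
$\omega_h$ satisfy (i) of Lemma~\ref{lem:conv}, and \eqref{eq:taylor} gives
(ii). So, for every $t>0$, the quantity \eqref{eq:scale} converges to
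\[
 g(x,t):=\bx^{3/2}\rho[\Pt,f_x]\big(0,0,\sqrt\bx\,t\big).
\]
By Lemma~\ref{lem:model},
\begin{equation}\label{eq:g}
 \int_0^\infty g(x,t)\,dt=\bx\int f(\bx\lambda)\,dm_\theta(\lambda).
\end{equation}

For fixed $\delta$ and small $h$, the quantity \eqref{eq:scale} is also bounded
on $\partial\Omega\times[\delta,\delta^{-1}]$, uniformly in $h$. Indeed, as soon
as $\sqrt h/\delta<t_0$, the point $(0,0,\sqrt\bx\,t)$ is at distance
$\sqrt\bx\,t\ge\sqrt b\,\delta$ from $\partial\omega_h$. Thus
Lemma~\ref{lem:density} applies with $2R=\sqrt b\,\delta$ and, by
\eqref{eq:taylor}, with $M$ independent of $x$, $t$ and $h$.

\subsection{Upper and lower bounds}

The function $g$ is measurable, being a pointwise limit of continuous
functions. In the coordinates of Section~\ref{sec:layer}, dominated
convergence gives, for fixed $\delta$,
\begin{multline*}
 h\int_{S_{h,\delta}}\rho_h
 =\int_{\partial\Omega}\int_\delta^{1/\delta}h^{3/2}\rho_h\big(x+\sqrt h\,t\,\nu(x)\big)\big(1+O(\sqrt h\,t)\big)\,dt\,d\sigma(x)\\
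 \longrightarrow\ I_\delta:=\int_{\partial\Omega}\int_\delta^{1/\delta}g(x,t)\,dt\,d\sigma(x)<\infty .
\end{multline*}
For $C\delta<1$, \eqref{eq:sandwich} now shows that
\[
 I_\delta\le\liminf_{h\to0_+}T_h\le\limsup_{h\to0_+}T_h\le\frac{I_\delta}{1-C\delta}<\infty .
\]
As $\delta\to0_+$, $I_\delta$ increases to the right side of \eqref{eq:f}, by
\eqref{eq:g} and monotone convergence. This proves Theorem~\ref{thm:f}, and
hence Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary~\ref{cor}}

Apply Theorem~\ref{thm:f} to a sequence in $\mathcal C_b$ increasing to
$\mathbf 1_{[0,\Lambda)}$, and to one decreasing to $\mathbf 1_{[0,\Lambda]}$.
This shows that every limit point of $h\,\#\{j:e_j(h)\le\Lambda h\}$ lies between
\[
 \int_{\partial\Omega}|\Bb|\,m_\theta\big([0,\Lambda/|\Bb|)\big)\,d\sigma
 \qquad\text{and}\qquad
 \int_{\partial\Omega}|\Bb|\,m_\theta\big([0,\Lambda/|\Bb|]\big)\,d\sigma .
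\]
The measure $m_0$ has no atoms, and $m_{\pi/2}=0$ because
$\mathcal L(\pi/2)\ge-\partial_s^2+s^2\ge1$. For the other angles, the atoms
of $m_\theta$ are the $\zeta_j(\theta)$. So the two integrals coincide under
the hypothesis of the corollary. \qed

\appendix
\section{The condition \texorpdfstring{\eqref{H}}{(H)}}\label{app}

The next lemma is a form of the classical commutator bound; compare
\cite{AHS,HM}. Its hypothesis is automatic when $\Omega$ is bounded.

\begin{lem}
Let $V=\Bb/|\Bb|$, and suppose that $\kappa:=\sup_\Omega|\curl V|<\infty$. Then
\[
 \Qh(u)\ge h\big(b-\kappa\sqrt{bh}\big)\|u\|^2\qquad\text{for all }u\in C_0^\infty(\Omega).
\]
In particular, \eqref{H} holds.
\end{lem}

\begin{proof}
Let $\|u\|=1$, $\Pi=-ih\nabla+\Ab$ and $w=\Pi u$. Since $\Pi\times w=-ih\Bb u$,
\[
 h\curl(\bar uw)=i\big(\bar u\,\Pi\times w-\bar w\times w\big)=h\Bb|u|^2-i\,\bar w\times w .
\]
Also $|\bar w\times w|=2|\operatorname{Re}w\times\operatorname{Im}w|\le|w|^2$.
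Taking the scalar product with $V$ and integrating by parts, we get
$hb\le\|w\|^2+h\kappa\|w\|$. So either $\|w\|^2\ge hb$, or
$\|w\|^2\ge hb-h\kappa\sqrt{hb}$.
\end{proof}

\begin{rem}
In dimension three, a field whose direction turns quickly at infinity need not
confine; this phenomenon is known from \cite{Du,Iw}. Here is an explicit
example for our problem. Let $\Omega$ be the exterior of the unit ball, and
let
\[
 \Ab(x)=\Big(\int_{x_3}^\infty\cos(\tau^2)\,d\tau,\ \int_{x_3}^\infty\sin(\tau^2)\,d\tau,\ 0\Big).
\]
Then $|\Bb|\equiv1$, while $\Ab\to0$ as $x_3\to+\infty$. Take a normalized
$u\in C_0^\infty(\R^3)$ and set $u_n(x)=n^{-3/2}u\big((x-(0,0,n^2))/n\big)$.
For every $h$, we have $\Qh(u_n)\to0$ and $u_n\rightharpoonup0$. Thus $0$ is in
the essential spectrum of $\Ph$, and $\Tr(\Ph-\Lambda h)_-=\infty$ for all
$\Lambda\in(0,1)$. The right side of \eqref{eq:main} is finite, since it is the
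same as for the interior of the ball.
\end{rem}

\end{document}
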